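# A Nearly Optimal Post-Quantum Associative Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An associative memory holds an $m$-bit string and returns it when shown a list of $N$ candidates that contains it. In the framework of general probabilistic theories (GPTs), the size of the best such device is $d(N,m)$, the least dimension of a theory with $2^m$ states any $N$ of which are perfectly distinguishable. Lami, Goldwater and Adesso computed $d(2,m)$ and proved that $d(N,m)\le m^{1+o(1)}$ for fixed $N$. Later work of Naszódi, Szilágyi and Weiner places $d(N,m)$ between the orders $Nm$ and $N^3m$ for large $m$. We show that the lower end is essentially the right one: $d(N,m)=O(Nm\log\log N)$ whenever $m\ge N$, with an absolute implied constant. In geometric terms, this determines the exponential growth rate of antipodal sets of rank $k$ up to a factor $O(\log\log k)$. The construction combines hashing at many scales with an almost Euclidean section of the cross-polytope, and it beats every perfect hash code by a factor nearly linear in $N$. We also prove the elementary bound $d(N,m)\le 45N^2m+1$ for all $N$ and $m$.

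## 1. Introduction

Recognising a piece of information can be much cheaper than recalling it. A device that must reproduce its content unaided needs one perfectly distinguishable state for each possible content. A device that only has to pick its content out of a short list needs less, because its measurement may depend on the list. Neither classical nor quantum systems can exploit this freedom without making errors.

Lami, Goldwater and Adesso [1] found that *general probabilistic theories* (GPTs) can exploit it, with an exponential saving in dimension. For lists of two candidates they identified the optimal theory, using a theorem of Danzer and Grünbaum [2]. For longer lists of fixed length they showed that the saving persists. Naszódi, Szilágyi and Weiner [3] then studied the same question under the name of *higher rank antipodality*. They proved a lower bound on the dimension and recognised the construction of [1] as perfect hashing. They asked for the gap between the two bounds to be closed, and whether the geometric problem and the hashing problem have answers of the same order of magnitude.

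Here we determine the cost of a longer list up to a doubly logarithmic factor. The lower bound of [3] turns out to be nearly attained, by theories much smaller than those that come from perfect hash codes.

The paper proceeds as follows. Section 1.1 states the problem and the known bounds. Section 2 recalls the formalism and translates the problem into one about spaces of functions. Section 3 shows that hashing cannot do much better than a quadratic dependence on the list length, and reaches a quadratic dependence by a simple geometric construction. Section 4 contains the main result, Theorem 7. Section 5 discusses what remains open. A probabilistic estimate is proved in the Appendix.

### 1.1 The problem

A string $x\in\{0,1\}^m$ is encoded into a state $\omega_x$. We are later given $N$ distinct strings, one of which is $x$, and we must identify $x$ with certainty by one measurement. Let $d(N,m)$ be the least dimension of a GPT in which this is possible. The *compression factor* of [1] is $\kappa(N,m)=m/\log d(N,m)$. Throughout, $\log$ is to base 2, $[q]=\{1,\dots,q\}$, and $2\le N\le 2^m$.

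> **Problem.** Determine the order of magnitude of $d(N,m)$ as a function of both $N$ and $m$.

The following is known.

- *Pairs.* We have $d(2,m)=m+1$, while classical and quantum systems need dimensions $2^m$ and $4^m$ respectively [1].
- *Longer lists.* For fixed $N$ we have $d(N,m)\le m^{1+o_N(1)}$ [1]. The reduction to perfect hashing in [3], applied to a standard random hash code, improves this to $O(N^3m)$. To our knowledge this is the best previous dependence on $N$.
- *Orthogonal projections.* Kupavskii, Shahkaramov and Naszódi [4] have announced a construction from random points on a sphere. It gives dimension $O(N^4m)$, with the additional property that the measurements are orthogonal projections.
- *Lower bound.* A volume argument gives $d(N,m)=\Omega\big(N(m-\log N)\big)$ [3].

For large $m$ the known bounds thus differ by a factor of order $N^2$. We reduce this factor to $O(\log\log N)$.

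## 2. General probabilistic theories

We use the conventions of [1]. In particular, every mathematically valid measurement is allowed.

**Definition 1 (GPT).** A GPT is a triple $(V,C,u)$. Here $V$ is a finite-dimensional real vector space, $C\subset V$ is a closed convex cone that spans $V$ and contains no line, and $u\in V^*$ is strictly positive on $C\setminus\{0\}$. The **dimension** is $\dim V$. The **states** are the $\omega\in C$ with $u(\omega)=1$. A **measurement** is a finite family of functionals, called **effects**, that are non-negative on $C$ and sum to $u$.

### 2.1 Perfect distinguishability

**Definition 2 (Distinguishability).** States $(\omega_i)_{i\in T}$ are **perfectly distinguishable** if some measurement $(e_i)_{i\in T}$ has $e_i(\omega_j)=\delta_{ij}$. A set of states is **mutually $N$-wise distinguishable** if any $N$ of its members are perfectly distinguishable.

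Discarding states preserves the latter property, so $d(N,m)$ is non-decreasing in $m$.

We will specify theories through their effects. Label the strings by $X=[2^m]$, and regard an effect as a function on $X$.

**Lemma 3.** *Let $W\subseteq\mathbb R^X$ be a subspace containing the constant function $1$. Suppose that for every $T\subseteq X$ with $|T|=N$ there are $f_i\in W$, $i\in T$, with*
$$f_i\ge 0,\qquad f_i(j)=\delta_{ij}\quad(j\in T),\qquad \sum_{i\in T}f_i\le 1. \tag{1}$$
*Then $d(N,m)\le\dim W$.*

*Proof.* Let $V=W^*$, let $\omega_x\in V$ be evaluation at $x$, and let $C$ be the cone generated by the $\omega_x$. Take $u=1\in W=V^*$. The cone is finitely generated, hence closed, and it spans $V$. Since $u(\omega_x)=1$ for all $x$, the functional $u$ is strictly positive and $C$ contains no line.

Given $T$, add $1-\sum_i f_i$ to one of the $f_i$. The added function is non-negative and vanishes on $T$. The result is therefore a measurement that distinguishes the states labelled by $T$. ∎

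### 2.2 The volume bound

A set in $\mathbb R^D$ is *antipodal of rank $k$* if any $k+1$ of its points can be sent onto the vertices of a $k$-simplex by an affine map that takes the whole set into that simplex. Let $A(D,k)$ be the largest size of such a set. A measurement with $N$ outcomes is an affine map from the state space to an $(N-1)$-simplex. Hence $d(N,m)-1$ is the least $D$ with $A(D,N-1)\ge 2^m$.

**Theorem 4 (Naszódi–Szilágyi–Weiner [3, Theorem 1]).** *For $k\le D$, we have $A(D,k)\le k(1+1/k)^D$.*

Since $\ln(1+1/k)\le 1/k$, it follows that
$$d(N,m)\ge 1+(\ln 2)(N-1)\big(m-\log(N-1)\big). \tag{2}$$

## 3. Quadratic dependence on the list length

### 3.1 Perfect hashing and its limits

A *perfect hash code* is a set of words in $[q]^l$ such that any $N$ of them have pairwise different letters in some position. Its words can be viewed as vertices of a product of $l$ simplices with $q$ vertices each. They are then mutually $N$-wise distinguishable in a GPT of dimension $l(q-1)+1$ [1, 3].

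For $q=N^2$, a given position fails to separate $N$ random words with probability less than $1/2$. A union bound shows that $l=Nm$ suffices, whence $d(N,m)\le N^3m$.

No choice of code can bring this close to (2). The reason is a standard counting argument for hash families (see [5]).

**Proposition 5.** *For fixed $N$ and $m\to\infty$, every perfect hash code with $2^m$ words satisfies*
$$l(q-1)\ge(1-o(1))\,\frac{(N-1)^2}{\log N}\,m .$$

*Proof.* Split the positions into $N-1$ blocks of length at most $\lceil l/(N-1)\rceil$. Suppose that some word agrees on each block with some other word. These at most $N$ words then lie in an $N$-set that no position separates, which is impossible. So every word is determined by one of its blocks, and
$$2^m\le (N-1)\,q^{\lceil l/(N-1)\rceil}.$$
If $q>m^2$ the claim is immediate. Otherwise this inequality gives $l\ge(1-o(1))(N-1)m/\log q$. Finally $q\ge N$, so $(q-1)/\log q\ge (N-1)/\log N$. ∎

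### 3.2 Nearly orthogonal states

A quadratic dependence can be reached without hashing. We use random sign vectors, as Erdős and Füredi did for acute sets [6]. We then invert a diagonally dominant Gram matrix, a familiar step in sparse recovery.

**Proposition 6.** *For all $N$ and $m$, we have $d(N,m)\le 45N^2m+1$.*

*Proof.* Let $D=45N^2m$. Draw $v_x\in\{\pm D^{-1/2}\}^D$ uniformly and independently for $x\in X$. For $x\neq y$, Hoeffding's inequality gives
$$\Pr\Big\{|\langle v_x,v_y\rangle|>\tfrac1{4N}\Big\}\le 2e^{-45m/32}<2\cdot 4^{-m}.$$
We can therefore fix vectors with $|\langle v_x,v_y\rangle|\le 1/(4N)$ for all $x\ne y$. Let $W$ consist of the affine functions of $v_x$.

Given $T$, let $\Gamma$ be the Gram matrix of $(v_i)_{i\in T}$. In the operator norm on $\ell_\infty$ we have $\|\Gamma-I\|\le 1/4$, hence $\|\Gamma^{-1}-I\|\le 1/3$. Put
$$p(x)=\Gamma^{-1}\big(\langle v_j,v_x\rangle\big)_{j\in T},\qquad \pi=\frac{\Gamma^{-1}\mathbf 1}{\mathbf 1^{\mathsf T}\Gamma^{-1}\mathbf 1},\qquad f_i=p_i+\pi_i\Big(1-\sum_{j\in T}p_j\Big).$$
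Then $\sum_i f_i=1$, and $f_i(j)=p_i(j)=\delta_{ij}$ for $j\in T$.

The entries of $\Gamma^{-1}\mathbf 1$ lie in $[2/3,4/3]$, so $\pi_i\ge 1/(2N)$. For $x\notin T$ we have $|p_i(x)|\le 1/(3N)$, and hence
$$f_i(x)\ge-\frac1{3N}+\frac1{2N}\cdot\frac23=0 .$$
Lemma 3 now applies. ∎

In this proof $\langle v_j,\sum_i f_i(x)v_i-v_x\rangle$ does not depend on $j\in T$. Thus $\sum_i f_i(x)v_i$ is the orthogonal projection of $v_x$ onto the affine hull of $(v_i)_{i\in T}$. For the orthogonal version of rank-$k$ antipodality, we obtain sets of size $e^{\Omega(D/k^2)}$ in $\mathbb R^D$. This improves the bound $e^{\Omega(D/k^4)}$ announced in [4].

## 4. Nearly linear dependence on the list length

We now state the main result.

**Theorem 7.** *There is an absolute constant $\gamma$ such that, for all $N$ and $m$,*
$$d(N,m)\le\gamma\,N(m+N)\log\log(2N). \tag{3}$$
*In particular, whenever $m\ge N$,*
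$$\tfrac13(N-1)\,m\;\le\; d(N,m)\;\le\;2\gamma\,Nm\log\log(2N). \tag{4}$$

The lower bound in (4) is that of [3]. It follows from (2) because $\log(N-1)\le N/2\le m/2$. In geometric language, the theorem has the following consequence.

**Corollary 8.** *Let $k\ge1$ and $\Lambda=2\gamma(k+1)\log\log(2k+2)$. For all $D\ge(k+1)\Lambda$,*
$$2^{\lfloor D/\Lambda\rfloor}\le A(D,k)\le k\,e^{D/k}.$$

*Proof.* Apply (4) with $N=k+1$ and $m=\lfloor D/\Lambda\rfloor\ge N$. The upper bound follows from Theorem 4. ∎

The proof of (3) occupies the rest of this Section. As a first guess for the effect that detects a label $i$, we take a weighted average of the indicators of hash cells containing $i$. This function is non-negative and equals $1$ at $i$, but it has two defects. The guesses for different candidates may sum to more than $1$. They also need not vanish on the other candidates; we call these unwanted values *cross-talk*.

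Section 4.1 shows that the sum need only be controlled on average. Section 4.2 shows that cross-talk can be erased at a price proportional to its Euclidean norm. Section 4.3 supplies guesses that are good enough on both counts. It uses about $\log N$ levels of hash functions, of which level $k$ costs dimension of order $Nm/(k+1)$, up to rounding. The harmonic sum of these costs is the source of the factor $\log\log N$.

### 4.1 Relaxing the normalisation

**Lemma 9.** *Let $|X|\ge 3N$, let $W\subseteq\mathbb R^X$ be a subspace, and let $T\subset X$ have size $N$. Suppose that for every $S\supset T$ with $|S|=2N$ there are non-negative $f_i^S\in W$, $i\in T$, such that:*

1. *$f_i^S(j)=\delta_{ij}$ for all $j\in S$;*
2. *the sum $F^S=\sum_{i\in T}f_i^S$ satisfies $\sum_{x\in U}F^S(x)\le N$ for every $U\subseteq X\setminus S$ with $|U|=N$.*

*Then there are $f_i\in W$ satisfying (1).*

*Proof.* Let $\nu$ be a probability distribution on $X\setminus T$. Form $S$ by adding to $T$ the $N$ points of largest $\nu$-mass. Then $F^S$ vanishes on $S\setminus T$, and $\nu(x)\le 1/N$ for $x\notin S$. Hence $\sum_x\nu(x)F^S(x)$ is at most the mean of the $N$ largest values of $F^S$ outside $S$. By assumption this mean is at most $1$.

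Since $\nu$ was arbitrary, the minimax theorem gives a probability distribution $\mu$ on the sets $S$ such that $\sum_S\mu(S)F^S(x)\le1$ for all $x\notin T$. The functions $f_i=\sum_S\mu(S)f_i^S$ satisfy (1). ∎

### 4.2 Erasing cross-talk

We need a classical result on sections of the cross-polytope. Linial and Novik [10] used it in a related way to build neighbourly centrally symmetric polytopes.

**Theorem 10 (Kashin [7], Garnaev–Gluskin [8]; see also [9, Theorem 1.1]).** *There is an absolute constant $\gamma_0$ such that, for all integers $1\le D<n$, some subspace $L\subset\mathbb R^n$ of codimension $D$ satisfies*
$$\|v\|_2\le\gamma_0\sqrt{\frac{1+\ln(n/D)}{D}}\;\|v\|_1\qquad\text{for all }v\in L .$$

The interpolation step in the next proof is the dual certificate argument of compressed sensing (compare [11]).

**Lemma 11.** *Let $1\le M\le|X|$ and $s\ge16M$. There is a subspace $E\subseteq\mathbb R^X$ with $1\in E$ and $\dim E=O(sm)$ that has the following property. Let $|S|=M$ and $i\in S$, and let $g\in\mathbb R^X$ be non-negative with $g(i)=1$. Then some non-negative $f\in g+E$ satisfies*
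$$f(j)=\delta_{ij}\quad(j\in S),\qquad f(x)\le g(x)+\frac{8}{\sqrt s}\,\big\|g|_{S\setminus\{i\}}\big\|_2\quad(x\notin S).$$

*Proof.* Apply Theorem 10 with $n=2^m$ and $D=\lceil2\gamma_0^2sm\rceil$. If $D\ge n$, take $L=\{0\}$ instead. In both cases $\|v\|_2\le\|v\|_1/\sqrt s$ on $L$. Let $E=L^\perp+\mathbb R1$.

For $v\in L$, the Cauchy–Schwarz inequality gives
$$\|v|_S\|_2\le\sqrt{M/s}\;\|v|_S\|_2+\|v|_{X\setminus S}\|_1/\sqrt s .$$
Hence $\|v|_S\|_2\le 2\|v|_{X\setminus S}\|_1/\sqrt s$.

Fix $r\in\mathbb R^S$. By the last inequality, $v|_{X\setminus S}\mapsto-\langle r,v|_S\rangle$ is a well-defined functional on $\{v|_{X\setminus S}:v\in L\}$. Its norm with respect to $\ell_1$ is at most $2\|r\|_2/\sqrt s$. By the Hahn–Banach theorem it is represented by some $\psi\in\mathbb R^{X\setminus S}$ with $\|\psi\|_\infty\le2\|r\|_2/\sqrt s$. The function $\varphi$ that equals $r$ on $S$ and $\psi$ elsewhere then lies in $L^\perp$.

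Now put $\rho=\|g|_{S\setminus\{i\}}\|_2$ and $\eta=4\rho/\sqrt s$, and choose $r(j)=\delta_{ij}-g(j)-\eta$. Then $\|r\|_2\le\rho+\eta\sqrt M\le2\rho$, so $|\varphi|\le\eta$ outside $S$. The function $f=g+\eta+\varphi$ has the required values on $S$, and $g\le f\le g+2\eta$ outside $S$. ∎

### 4.3 Hashing at many scales

Indicators of hash cells are the linear measurements of the Count-Min sketch [12]. The use of hash functions at many scales at once is known from sparse recovery [13]. What we need here is a choice of scales for which the *total Euclidean cross-talk* is small on every set of $2N$ labels.

Assume that $m\ge 2N$, and set
$$M=2N,\qquad \theta=2^{385},\qquad l=448\,\theta m,\qquad K=\lfloor\log M\rfloor+1 .$$
The constants are chosen for ease of checking. For each *level* $k=0,\dots,K$, put
$$a_k=(k+1)2^k,\qquad q_k=\lceil 60M/a_k\rceil,\qquad t_k=\theta a_k .$$
Take disjoint index sets $I_k$ with $|I_k|=2^kl$. For each $\alpha\in I_k$, draw a uniformly random function $h_\alpha:X\to[q_k]$, all independently. The sets $h_\alpha^{-1}(y)$ are called *cells*.

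Let $H\subseteq\mathbb R^X$ be the span of the indicators of all cells. Then
$$\dim H\le\sum_{k=0}^K2^kl\,q_k\le l\sum_{k=0}^K\Big(\frac{60M}{k+1}+2^k\Big)=O\big(Nm\log\log(2N)\big). \tag{5}$$

From now on $S$ denotes a subset of $X$ of size $M$. For a hash function $h$, a point $i\in S$ and a non-negative vector $\lambda$ indexed by $S\setminus\{i\}$, define the weighted number of collisions
$$Z_h(i,\lambda)=\sum_{j\in S\setminus\{i\}}\lambda_j\,\mathbf 1\{h(j)=h(i)\}.$$
We abbreviate $Z_{h_\alpha}$ to $Z_\alpha$. The following estimate for a single hash function is proved in the Appendix.

**Lemma 12.** *Let $t\ge2^{16}$, let $q\ge M/t$ be an integer, and let $h:S\to[q]$ be uniformly random. Let $B\subseteq S$ with $|B|\le q$. For each $i\in B$, fix a non-negative vector $\lambda^i$ with $\|\lambda^i\|_2^2\le4M$. Then*
$$\Pr\big\{Z_h(i,\lambda^i)>12t\ \text{ for all }i\in B\big\}\le\big(16\,t^{-1/48}\big)^{|B|}.$$

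A *test vector* for $i$ is a non-negative integer vector $\lambda$, indexed by $S\setminus\{i\}$, with $\|\lambda\|_2^2\le4M$. Its entries sum to at most $2M$. There are therefore at most $\binom{3M-1}{M-1}\le2^{3M}$ test vectors for $i$.

**Definition 13 (Bad points and balanced sets).** A point $i\in S$ is **bad at level $k$** if some test vector $\lambda$ satisfies $Z_\alpha(i,\lambda)>12t_k$ for at least a quarter of the $\alpha\in I_k$. Otherwise it is **good** at that level. Let $\mathrm{Bad}_k(S)$ be the set of points that are bad at level $k$. The set $S$ is **balanced** if
$$\sum_{k=0}^Ka_k\,|\mathrm{Bad}_k(S)|\le M. \tag{6}$$

These notions depend only on the restrictions $h_\alpha|_S$.

**Lemma 14.** *With probability at least $1-2^{-mM}$, every $S$ is balanced.*

*Proof.* Suppose that $S$ is not balanced. Choose $B_k\subseteq\mathrm{Bad}_k(S)$ of size $\min\{|\mathrm{Bad}_k(S)|,q_k\}$. Since $a_kq_k>M$ for every $k$, we have
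$$|B_k|\le q_k\quad\text{for all }k,\qquad \sum_ka_k|B_k|>M. \tag{7}$$
For each $k$ and each $i\in B_k$, there are a test vector $\lambda^{k,i}$ and a set $J_{k,i}\subset I_k$ of size $|I_k|/4$ such that
$$Z_\alpha(i,\lambda^{k,i})>12t_k\qquad\text{for all }\alpha\in J_{k,i}. \tag{8}$$
We take a union bound over all these data.

First fix them. For $\alpha\in I_k$, apply Lemma 12 to $h_\alpha$ and the set $\{i\in B_k:\alpha\in J_{k,i}\}$, with $t=t_k$ and $q=q_k$. The hash functions are independent. So the conditions (8) hold simultaneously with probability at most
$$\prod_k\big(16\,t_k^{-1/48}\big)^{|B_k||I_k|/4}=\prod_k\big(2\,t_k^{-1/192}\big)^{|B_k||I_k|}.$$

Next sum over the test vectors and the sets $J_{k,i}$. There are at most $2^{3M}2^{|I_k|}$ choices for each pair $(k,i)$. Since $t_k\ge2^{385+k}$, we have $4t_k^{-1/192}\le2^{-(k+1)/192}$. Each pair $(k,i)$ therefore contributes a factor of at most
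$$2^{3M}\big(4\,t_k^{-1/192}\big)^{2^kl}\le2^{3M-a_kl/192}\le2^{-a_kl/384},$$
where we used $l\ge1152m\ge1152M$. By (7), the product of these factors is at most $2^{-Ml/384}\le2^{-3mM}$.

Finally, there are at most $2^{mM}$ sets $S$. For each of them there are at most $2^{M(K+1)}\le2^{mM}$ sequences $(B_k)$, because $K+1\le M\le m$. The total failure probability is thus at most $2^{-mM}$. ∎

On a balanced set, we treat each point at the first level where it is good.

**Lemma 15.** *Let $S$ be balanced. There are weights $w_{i,\alpha}\ge0$, $i\in S$, depending only on the restrictions of the hash functions to $S$, with $\sum_\alpha w_{i,\alpha}=1$ and the following properties. Define*
$$g_i(x)=\sum_\alpha w_{i,\alpha}\mathbf 1\{h_\alpha(x)=h_\alpha(i)\},\qquad G_\alpha(y)=\sum_{i\in S:\,h_\alpha(i)=y}w_{i,\alpha}.$$
*Then*
$$\sum_{i\in S}\big\|g_i|_{S\setminus\{i\}}\big\|_2\le60\,\theta\sqrt M, \tag{9}$$
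$$G_\alpha(y)\le 56\,\theta/l\qquad\text{for all }\alpha,y, \tag{10}$$
$$\sum_{k=0}^K\sum_{\alpha\in I_k}\frac1{q_k}\sum_{y\in[q_k]}G_\alpha(y)\le\frac1{12}. \tag{11}$$

*Proof.* Since $a_K>M$, condition (6) forces $\mathrm{Bad}_K(S)=\emptyset$. So $S$ is partitioned into the sets $S_k$ of points whose first good level is $k$. For $k\ge1$ we have $S_k\subseteq\mathrm{Bad}_{k-1}(S)$ and $a_k\le4a_{k-1}$. Together with $a_0=1$, this gives
$$\sum_{k=0}^Ka_k|S_k|\le M+4M=5M. \tag{12}$$

Fix $i\in S_k$. Let $\mathcal L$ be the set of non-negative real vectors $\lambda$ on $S\setminus\{i\}$ with $\|\lambda\|_2\le1$. For $\lambda\in\mathcal L$, rounding the entries of $\sqrt M\lambda$ upwards produces a test vector. As $i$ is good at level $k$,
$$Z_\alpha(i,\lambda)\le12t_k/\sqrt M\qquad\text{for more than three quarters of the }\alpha\in I_k. \tag{13}$$

First apply (13) to $|S_k|^{-1/2}$ times the indicator of $S_k\setminus\{i\}$. Call the resulting set of indices $I(i)\subseteq I_k$. For $\alpha\in I(i)$, the number of points of $S_k$ in the cell of $i$ is at most
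$$1+12t_k\sqrt{|S_k|/M}\le1+12\,\theta\sqrt{5a_k}\le28\,\theta\,2^k. \tag{14}$$
Here we used (12) and $a_k\le4^k$.

Let $\mathcal P$ be the set of probability vectors supported on $I(i)$ with all entries at most $2/|I_k|$. For any $\lambda\in\mathcal L$, more than half of the indices in $I_k$ both lie in $I(i)$ and satisfy the inequality in (13). The uniform distribution on these indices belongs to $\mathcal P$. The sets $\mathcal P$ and $\mathcal L$ are compact and convex, so the minimax theorem gives
$$\min_{w\in\mathcal P}\max_{\lambda\in\mathcal L}\sum_\alpha w_\alpha Z_\alpha(i,\lambda)=\max_{\lambda\in\mathcal L}\min_{w\in\mathcal P}\sum_\alpha w_\alpha Z_\alpha(i,\lambda)\le\frac{12t_k}{\sqrt M}.$$
Let $(w_{i,\alpha})_\alpha$ be a minimiser on the left, chosen by a fixed rule from the restrictions of the hash functions to $S$. We now check the three properties.

We have $\sum_\alpha w_{i,\alpha}Z_\alpha(i,\lambda)=\langle\lambda,g_i|_{S\setminus\{i\}}\rangle$. Since $g_i\ge0$, the maximum of this expression over $\mathcal L$ is $\|g_i|_{S\setminus\{i\}}\|_2$. This norm is therefore at most $12\theta a_k/\sqrt M$. Summing over $i$ and using (12) proves (9).

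Suppose that $\alpha\in I_k$ and $G_\alpha(y)>0$. Only points of $S_k$ contribute to $G_\alpha(y)$, and some contributing point $i$ has $\alpha\in I(i)$. By (14) there are at most $28\theta2^k$ contributions. Each is at most $2/(2^kl)$, which proves (10).

The left-hand side of (11) equals $\sum_k|S_k|/q_k$. This is at most $\sum_ka_k|S_k|/(60M)$, and (12) completes the proof. ∎

### 4.4 Assembling the memory

We will use the following form of the Chernoff bound. If $Y$ is a sum of independent random variables with values in $[0,\beta]$, then
$$\Pr\{Y\ge y\}\le2^{-y/\beta}\qquad\text{whenever }y\ge6\,\mathbb EY. \tag{15}$$
Indeed, $6^z\le1+5z$ on $[0,1]$, so $\mathbb E\,6^{Y/\beta}\le e^{5\mathbb EY/\beta}$. Markov's inequality then bounds the probability by $(e^{5/6}/6)^{y/\beta}$.

*Proof of Theorem 7.* By monotonicity in $m$, it suffices to prove that $d(N,m)=O(Nm\log\log(2N))$ for $m\ge2N$. In this range $|X|\ge3N$. Draw the hash functions of Section 4.3.

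Fix disjoint sets $S,U\subset X$ of sizes $2N$ and $N$. Condition on the restrictions of all hash functions to $S$, and suppose that $S$ is balanced. The weights of Lemma 15 are then determined, and
$$Y=\sum_{x\in U}\sum_{i\in S}g_i(x)=\sum_{x\in U}\sum_\alpha G_\alpha\big(h_\alpha(x)\big)$$
is a sum of independent random variables. By (10) they lie in $[0,56\theta/l]$, and by (11) we have $\mathbb EY\le N/12$. Hence (15) gives
$$\Pr\{Y\ge N/2\}\le2^{-Nl/(112\theta)}=2^{-4Nm}.$$

There are at most $2^{3Nm}$ pairs $(S,U)$. Together with Lemma 14, this shows that the following holds with probability at least $1-2^{-mM}-2^{-Nm}>0$: every $S$ is balanced, and its functions $g_i$ satisfy
$$\sum_{x\in U}\sum_{i\in S}g_i(x)\le\frac N2\qquad\text{for all }U\subseteq X\setminus S\text{ with }|U|=N. \tag{16}$$
Fix hash functions with this property.

Let $E$ be given by Lemma 11 with $s=(960\,\theta)^2M$, and set $W=H+E$. Then $1\in W$, and (5) gives $\dim W=O(Nm\log\log(2N))$.

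Take any $T\subset S$ with $|T|=N$ and $|S|=2N$. For $i\in T$, the function $g_i$ lies in $H$, is non-negative, and has $g_i(i)=1$. Lemma 11 turns it into a non-negative $f_i^S\in W$ with $f_i^S(j)=\delta_{ij}$ for $j\in S$. For $x\notin S$, that lemma and (9) give
$$\sum_{i\in T}f_i^S(x)\le\sum_{i\in S}g_i(x)+\frac{8\cdot60\,\theta\sqrt M}{\sqrt s}=\sum_{i\in S}g_i(x)+\frac12 .$$
By (16), the sum of the left-hand side over any $N$ points outside $S$ is at most $N$.

The hypotheses of Lemma 9 therefore hold for every $T$. Lemma 3 gives $d(N,m)\le\dim W$, as required. ∎

## 5. Discussion

We have shown that a GPT of dimension $O(Nm\log\log N)$ can recognise an $m$-bit string among any $N$ candidates, provided that $m\ge N$. The volume bound of [3] rules out any improvement beyond the doubly logarithmic factor. For the compression factor of [1], this means that
$$\kappa(N,m)=\frac{m}{\log m+\log N+O\big(1+\log\log\log(2N)\big)}$$
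uniformly in $2\le N\le m$.

The result also separates the geometric problem from the combinatorial one, a comparison raised in [3]. By Proposition 5, perfect hash codes in products of simplices need at least about $N^2/\log N$ dimensions per stored bit as $m\to\infty$. General state spaces need only $O(N\log\log N)$. The saving comes from the fact that collisions need not be avoided: they can be cancelled by functions that take both signs.

Several questions remain open. We do not know whether the factor $\log\log N$ is necessary. For $m$ much smaller than $N$, the bounds (2) and (3) are further apart; our condition $m\ge2N$ comes from the union bound over test vectors in Lemma 14. The constant $\gamma$ produced by the proof is enormous, so Proposition 6 and the hashing bounds remain the better numerical estimates for moderate and small $N$. In particular, the exact growth rate of $d(3,m)$ is still unknown. Finally, our construction is probabilistic, and an explicit family of state spaces with the same performance would be of interest.

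## Appendix. Proof of the collision estimate

*Proof of Lemma 12.* Put $b=|B|$; we may assume that $b\ge1$. For $i\in B$, call a point $j\ne i$ *heavy for $i$* if $\lambda_j^i>t^{3/4}$, and *light for $i$* otherwise. Since $M\le qt$, we have
$$\#\{j\text{ heavy for }i\}\le4Mt^{-3/2}\le4q\,t^{-1/2},\qquad\|\lambda^i\|_1\le2M\le2qt. \tag{17}$$

If $Z_h(i,\lambda^i)>12t$, then $i$ is of at least one of the following types.

- Type I: its cell contains a point $j<i$ that is heavy for $i$.
- Type II: its cell contains a point $j>i$ that is heavy for $i$.
- Type III: the points in its cell that are light for $i$ have total $\lambda^i$-weight greater than $12t$.

On the event in the lemma, some set $B'\subseteq B$ of size $b'\ge b/3$ therefore consists of points of a common type. Fix such a set $B'$. We bound the probability of each possibility.

*Types I and II.* Reveal the values of $h$ in increasing order of the points. When we reach $i\in B'$, the earlier points that are heavy for $i$ occupy at most $4qt^{-1/2}$ cells, by (17). So all points of $B'$ are of type I with probability at most $(4t^{-1/2})^{b'}$. Revealing the values in decreasing order gives the same bound for type II.

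*Type III, few cells.* Put $r=\lceil b't^{-1/8}\rceil$, and consider the event $|h(B')|\le r-1$. On this event, some $R\subset B'$ of size $r-1$ satisfies $h(B'\setminus R)\subseteq h(R)$. We have $(r-1)/q\le t^{-1/8}$ because $b'\le q$, and also $b'-(r-1)\ge b'/2$. The event thus has probability at most
$$2^{b'}\Big(\frac{r-1}{q}\Big)^{b'-r+1}\le\big(2\,t^{-1/16}\big)^{b'}.$$

*Type III, many cells.* Otherwise $h$ is injective on some $R\subseteq B'$ of size $r$. Fix $R$, and condition on an injective restriction $h|_R$. For $j\in S\setminus R$, set $Y_j=\lambda_j^i$ if $j$ shares a cell with some $i\in R$ and is light for that $i$. Set $Y_j=0$ otherwise.

The $Y_j$ are independent and lie in $[0,t^{3/4}]$. By (17), their sum has expectation at most $\sum_{i\in R}\|\lambda^i\|_1/q\le2tr$. The points of $R$ lie in different cells, so if all of them are of type III then $\sum_jY_j>12tr$. By (15), this has probability at most
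$$2^{-12t^{1/4}r}\le2^{-12t^{1/8}b'}\le t^{-b'}.$$
The last step uses $2^z\ge z$ with $z=t^{1/8}$. A union bound over $R$ gives $(2/t)^{b'}$.

Since $t\ge2^{16}$, we have $2t^{-1/16}\le1$, and each of the four bounds above is at most $(2t^{-1/16})^{b/3}$. Summing over the at most $2^b$ choices of $B'$, the probability in the lemma is at most
$$4\cdot2^b\big(2\,t^{-1/16}\big)^{b/3}\le\big(16\,t^{-1/48}\big)^b .$$
∎
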